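# A noise-optimal readout for low-temperature tuning fork scanning force microscopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least force gradient noise of a piezoelectric sensor is determined for a given amplifier, amplitude and bandwidth $B$. The limit covers all passive coupling networks, drive waveforms, feedback loops and estimators. Up to a bandwidth set by the piezoelectric coupling, the amplifier noise grows as $B$ instead of the usual $B^{3/2}$. At larger bandwidths the optimum requires a drive away from resonance. A circuit with one coil comes within a factor 1.81 of the amplifier noise limit. The results are theoretical, and no measurements are reported.

## I. Introduction

Quartz tuning forks suit scanning force microscopes (SFMs) at low temperatures and high magnetic fields, since they need no light and dissipate little power. Rychen *et al.* [1] operated such a microscope below 4.2 K and up to 8 T. They connected the fork directly to an amplifier and obtained a fast response with a phase-locked loop (PLL).

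This arrangement is still the standard, and its speed is paid for in noise. For stiffness $k$, resonance frequency $f_0$, quality factor $Q$, amplitude $A$ and deflection noise density $n_q$, the force gradient variance is [2–4]

$$
\sigma^2=\sigma_{\rm th}^2+\frac{8k^2n_q^2B^3}{3f_0^2A^2}+\frac{2k^2n_q^2B}{Q^2A^2},
\qquad
\sigma_{\rm th}^2=\frac{4k\,k_BTB}{\pi f_0QA^2}. \tag{1}
$$

The second term dominates fast scans. It has been lowered by better amplifiers [5] and sensor geometries, with $n_q=9.3\ {\rm fm}/\sqrt{\rm Hz}$ reported in 2026 [6]. Tracking schemes have also been compared at a given detector noise [7,8].

Several ideas used below come from other fields. Integral limits on matching networks go back to Bode and Fano [9]. Price [10] bounded the pulse sensitivity of gravitational wave antennas by replacing the amplifier with its noise resistance. That step, and in essence the first of our two sum rules, are his. A tuned $LC$ circuit has widened the band of such an antenna [11]. Detuned drives are familiar from slope detection [12], and single-sideband transmission from radio.

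In this paper we optimize the network, the drive and the estimator together. We obtain a readout with less noise than Eq. (1), and a matching lower bound. To our knowledge this joint optimum has not been determined before.

## II. Readout overview

The sensor is a single mode with mass $m=k/\omega_0^2$, where $\omega_0=2\pi f_0$, and charge per deflection $\alpha$. Its equivalent circuit is a series branch

$$L=m/\alpha^2,\qquad C=\alpha^2/k,\qquad R=\omega_0L/Q,$$

in parallel with a capacitance $C_0$. A force $F$ acts as a voltage $F/\alpha$ in the series branch. We put

$$\kappa^2=C/C_0,\qquad B_c=\kappa f_0 .$$

For $\kappa^2=10^{-3}$ and $f_0=2^{15}$ Hz, $B_c$ is about 1 kHz.

A passive, linear, time-invariant network connects the sensor to the amplifier. The amplifier has independent white Gaussian voltage and current noise densities $e_n$ and $i_n$. Any input capacitance is counted as part of the network. All spectra are one-sided, and we define

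$$N=e_ni_n=2k_BT_n,\qquad R_n=e_n/i_n .$$

Resistors in the network are taken to be no colder than $T_n$. If they are colder, the lower bound holds with $N/2$ in place of $N$.

We use the small-signal model that also underlies Eq. (1). The unknown force is $-\theta(t)x(t)$. Here $\theta$ is the deviation of the force gradient from its operating value, and $x$ is the known motion produced by the drive. The drive may depend causally on the amplifier output in any way, which includes PLLs and amplitude control.

A scan lasts a time $\tau$, and we set $x=0$ outside it. The only other restriction is

$$\int x^2\,dt\le A^2\tau/2 \tag{2}$$

in every run. For a drive near $f_0$, this limits the heat dissipated in the fork.

An image of bandwidth $B\le f_0/2$ is a real combination $\theta=\sum_{j=1}^d\theta_j\varphi_j$ of the first $d$ prolate spheroidal functions. These are orthonormal and band-limited to $B$. One can choose $d$ so that, as $\tau\to\infty$, both $d/2B\tau$ and the least fraction of a function's energy inside the scan tend to one [13]. The noise $\sigma^2$ is the expectation of $\tau^{-1}\int(\theta_{\rm est}-\theta)^2dt$ for the worst image, in the limit of long scans.

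Our result is expressed through

$$
\sigma_*^2=\frac{16\,mN}{A^2}\,\Phi,\qquad
\Phi=\max_{\gamma\ge0}\frac{\left(\int_0^B\sqrt{1+\gamma u^2}\,du\right)^2}{1+\gamma B_c^2}. \tag{3}
$$

*Every network, drive and estimator obeys*

$$\sigma^2\ge\sigma_{\rm th}^2+\frac{\sigma_*^2}{1+\beta},\qquad \beta=2(\kappa B/f_0)^2. \tag{4}$$

*Conversely, for every $\varepsilon>0$ there are a finite lossless network and a sinusoidal drive with*

$$\sigma^2\le c\,\sigma_{\rm th}^2+(1+\varepsilon)\left(1+K/Q^2\right)\sigma_*^2. \tag{5}$$

*Here $c=1$ for $B\le\sqrt3B_c/2$ and $c=2$ otherwise. The constant $K$ depends on the network, but not on $Q$ or $T$.*

For the fork above and $B=1$ kHz, $\beta$ is $2\times10^{-6}$. Apart from this correction, $\sigma_*$ is the exact amplifier noise limit of a high-$Q$ sensor.

To evaluate $\Phi$, consider functions $r\ge0$ on $[0,B]$ with

$$\int r\,du\le1,\qquad\int u^2r\,du\le B_c^2. \tag{6}$$

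By the Cauchy–Schwarz inequality, $\int du/r$ is at least the quotient in Eq. (3) for every $\gamma$. Let $r_\gamma\propto(1+\gamma u^2)^{-1/2}$ have unit integral. Its second moment decreases continuously and strictly from $B^2/3$ to zero as $\gamma$ grows.

For $B\le\sqrt3B_c$ take $\gamma=0$. Otherwise take the $\gamma$ for which this moment equals $B_c^2$. In both cases $r_\gamma$ satisfies Eq. (6) and gives equality. Hence $\Phi=\int du/r_\gamma$ is the minimum of $\int du/r$ under Eq. (6). In particular,

$$\sigma_*=\frac{4\sqrt{mN}}{A}\,B\qquad(B\le\sqrt3B_c). \tag{7}$$

For all $B$,

$$\max\left(B^2,\frac{B^4}{4B_c^2}\right)\le\Phi\le B^2+\frac{B^4}{4B_c^2}. \tag{8}$$

The left side follows from $\gamma=0$ and $\gamma\to\infty$. The right side follows from $\sqrt{1+\gamma u^2}\le1+\sqrt\gamma\,u$ and Cauchy–Schwarz.

## III. Tuning fork and coupling network

We first find the force noise spectra that a network can produce. Terminate the network with $R_n$, and let $Y_e(s)$ be the admittance it presents to the fork. Define

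$$
Z=\frac1{sC_0+Y_e},\qquad
Y=\frac1{sL+1/sC+Z},\qquad
\rho(f)=4L\,{\rm Re}\,Y(2\pi if).
$$

These quantities do not depend on $R$. The reactance of the series branch is $X=4\pi L\nu$, where

$$\nu=\tfrac12\left(f-f_0^2/f\right)\approx f-f_0 .$$

The set $I(u)=\{f>0:2|\nu|\le u\}$ is an interval of length exactly $u$.

The amplifier sees a source impedance $Z_s$, and an open-circuit voltage $h$ per unit voltage in the series branch. By Nyquist's theorem, ${\rm Re}\,Z_s=R|h|^2+R_s$, where $R_s\ge0$ is the share of the network's resistors. The thermal noise of this source is therefore at least $4k_BTR|h|^2+2NR_s$. The amplifier adds

$$e_n^2+i_n^2|Z_s|^2=\frac N{R_n}|R_n+Z_s|^2-2N\,{\rm Re}\,Z_s. \tag{9}$$

Dividing the sum by $|h|^2$ gives, for the force noise $S_F$,

$$S_F/\alpha^2\ge4k_BTR-2NR+N/P,\qquad P=\frac{R_n|h|^2}{|R_n+Z_s|^2}.$$

Here $P$ is the power that a unit rms voltage in the series branch delivers to $R_n$. By passivity it cannot exceed the power entering $Z$, which is ${\rm Re}\,Z/|R+iX+Z|^2$. Since ${\rm Re}\,Y=|Y|^2{\rm Re}\,Z$, this means $1/P\ge2R+(1+R^2|Y|^2)/{\rm Re}\,Y$. Thus

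$$S_F\ge S_{\rm th}+\frac{4mN}{\rho}\left(1+R^2|Y|^2\right),\qquad S_{\rm th}=\frac{4k_BTm\omega_0}{Q}, \tag{10}$$

with equality for lossless networks. Note that $\sigma_{\rm th}^2=2BS_{\rm th}/A^2$. For resistors colder than $T_n$, we discard their noise and bound Eq. (9) below by $N|R_n+Z_s|^2/2R_n$. This gives Eq. (10) with $N/2$.

The function $\rho$ obeys two sum rules. For real $s>0$ we have $0\le Z\le1/sC_0$, and hence

$$\frac{s}{s^2+(1+\kappa^2)\omega_0^2}\le LY(s)\le\frac{s}{s^2+\omega_0^2}. \tag{11}$$

Since $Y$ is positive real and vanishes at infinity, it has the representation [14]

$$LY(s)=\int\frac{s\,d\mu(\omega)}{s^2+\omega^2},$$

where $\mu$ is a positive measure on $\omega\ge0$ with absolutely continuous part $\rho\,df$. Apply monotone convergence to $sLY$ and $s^2(1-sLY)$ as $s\to\infty$, and to $LY/s$ as $s\to0$. Equation (11) then gives

$$\int d\mu=1,\qquad\int\omega^2d\mu\le(1+\kappa^2)\omega_0^2,\qquad\int\omega^{-2}d\mu\le\omega_0^{-2}.$$

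It follows that $\int(\omega-\omega_0^2/\omega)^2d\mu\le\kappa^2\omega_0^2$, so

$$\int_0^\infty\rho\,df\le1,\qquad\int_0^\infty4\nu^2\rho\,df\le B_c^2. \tag{12}$$

The first rule limits the total sensitivity. The second limits how far from resonance it can be placed.

We also need a converse. Let $D(\nu)$ be a positive even polynomial of degree at least four, with

$$\int\frac{d\nu}{D}=1,\qquad M_2=\int\frac{\nu^2d\nu}{D}\le\frac{B_c^2}4 .$$

Then some finite lossless network has $\rho=1/D(\nu)$. To construct it, put

$$y(p)=\frac1{2L}\int\frac{d\nu}{D(\nu)\,(p-2\pi i\nu)} .$$

This function is rational and positive real, with ${\rm Re}\,y(2\pi i\nu)=1/(4LD)$. At large $p$, $2Ly=p^{-1}-4\pi^2M_2p^{-3}+o(p^{-3})$.

Removing all or part of a pole at infinity preserves positive realness. Thus $z=1/y-2Lp$ is positive real, and $1/z$ grows as $p/(8\pi^2LM_2)$. This coefficient is at least $2C_0$, so $1/z-2C_0p$ is positive real too.

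Now substitute $p=(s+\omega_0^2/s)/2$, for which $2Lp=sL+1/sC$. The admittance

$$Y_e=1/z-sC_0=(1/z-2C_0p)+\omega_0^2C_0/s$$

is rational and positive real, and it gives $Y=y$. By Darlington's theorem [15], every such admittance is that of a finite lossless network, with ideal transformers, terminated in $R_n$.

## IV. Drive and feedback

We now prove Eq. (4), starting with a fixed waveform $x$. Let $v(f)\in\mathbb C^d$ have components $v_j=\int x\varphi_je^{-2\pi ift}dt$. The information matrix of the image coefficients is

$$J=4\,{\rm Re}\int_0^\infty\frac{vv^\dagger}{S_F}\,df. \tag{13}$$

Let $J_{\rm th}$ and $J_a$ be the same matrix for the spectra $S_{\rm th}$ and $4mN/\rho$.

The best linear unbiased estimator has covariance $J^{-1}$. By Eq. (10), this is at least the sum of that estimator's covariances under the two separate spectra. Applying the Gauss–Markov theorem to each gives

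$${\rm tr}\,J^{-1}\ge{\rm tr}\,J_{\rm th}^{-1}+{\rm tr}\,J_a^{-1}. \tag{14}$$

For a singular matrix the trace is read as infinite.

Bessel's inequality gives $\sum_j\varphi_j(t)^2\le2B$. Hence ${\rm tr}\,J_{\rm th}\le2BA^2\tau/S_{\rm th}$, and

$$\tau^{-1}{\rm tr}\,J_{\rm th}^{-1}\ge\frac{d^2S_{\rm th}}{2BA^2\tau^2}\longrightarrow\sigma_{\rm th}^2. \tag{15}$$

For the amplifier term, Bessel's inequality gives $|v(f)|^2\le\int_{f-B}^{f+B}|\hat x|^2df'$. By Eq. (2) this is at most $A^2\tau/2$. For $f\ge B$ it is at most $A^2\tau/4$, because a real waveform has half its energy at negative frequencies.

Put $J_0=A^2/4mN$, and let $\tilde\rho$ equal $2\rho$ for $f<B$ and $\rho$ otherwise. For $f<B$ we have $2|\nu|\ge3f_0^2/4B\ge3B$. Equation (12) therefore yields

$$\int\tilde\rho\,df\le1+\beta,\qquad\int\tilde\rho\,\min(2|\nu|,B)^2df\le B_c^2. \tag{16}$$

The eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ of $J_a$ thus satisfy

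$$\sum_j\lambda_j\le J_0\tau(1+\beta). \tag{17}$$

The main step is to transfer the second sum rule to the eigenvalues. It rests on the fact that the band $I(u)$ carries only about $2u\tau$ real numbers, whatever the drive.

Center the scan at $t=0$, fix $\varepsilon>0$, and put $\tau'=(1+\varepsilon)\tau$. Choose a smooth function $\chi$ supported in $(-\frac12,\frac12)$ with $\chi(t/\tau')=1$ during the scan. The Fourier series of $\chi(t/\tau')e^{-2\pi ift}$ gives

$$v(f)=\sum_n\hat\chi(\tau'f-n)\,v(n/\tau').$$

Since $\hat\chi$ decays rapidly, there is an $\ell$, depending only on $\varepsilon$, such that the terms with $|\tau'f-n|>\ell$ have total norm at most $\varepsilon\sup|v|$.

For $f\in I(u)$, the remaining terms involve at most $u\tau'+2\ell+1$ vectors. Their real and imaginary parts span a real subspace of dimension at most $2u\tau'+4\ell+2$. Let $\Pi$ project onto its orthogonal complement. Then $|\Pi v|^2\le\varepsilon^2A^2\tau/2$ on $I(u)$.

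The trace of a symmetric matrix on a subspace is at least the sum of the corresponding number of smallest eigenvalues. With $u_j=\max\{0,(j-4\ell-2)/2\tau'\}$, this gives

$$\sum_{j:\,u_j>u}\lambda_j\le{\rm tr}\,\Pi J_a\Pi\le J_0\tau\left(2\varepsilon^2+\int_{2|\nu|>u}\tilde\rho\,df\right).$$

For long scans all $u_j$ are at most $B$. Multiply by $2u$, integrate over $0<u<B$, and use Eq. (16):

$$\sum_ju_j^2\lambda_j\le J_0\tau\left(B_c^2+2\varepsilon^2B^2\right). \tag{18}$$

Equations (17) and (18) and Cauchy–Schwarz now give

$$\frac1\tau\sum_j\frac1{\lambda_j}\ge\frac{\left(\tau^{-1}\sum_j\sqrt{1+\gamma u_j^2}\right)^2}{J_0\left[1+\beta+\gamma(B_c^2+2\varepsilon^2B^2)\right]}. \tag{19}$$

As $\tau\to\infty$ and then $\varepsilon\to0$, the numerator tends to $4\left(\int_0^B\sqrt{1+\gamma u^2}\,du\right)^2$. For the optimal $\gamma$, the limit of the right side is at least $\sigma_*^2/(1+\beta)$. Equations (14), (15) and (19) thus give ${\rm tr}\,J^{-1}\ge M$, where $M$ does not depend on $x$ and $M/\tau$ is asymptotically at least the right side of Eq. (4).

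It remains to allow feedback and arbitrary estimators. The drive is known from the record, so its direct contribution to the output can be subtracted. The same holds for the current drawn by the amplifier's input impedance, which we may therefore take to be $R_n$. The output noise spectrum then lies between positive constants, and it has a causal whitening filter with a causal inverse.

The likelihood formula for a causally generated signal in white noise [16] makes the log-likelihood quadratic in the $\theta_j$. Its Hessian is $-J$, evaluated for the waveform that actually occurred. Give the $\theta_j$ independent Gaussian priors of variance $w$. The posterior covariance is then exactly $(J+w^{-1})^{-1}$.

The function $a\mapsto a/(1+a/w)$ is increasing and subadditive, so this covariance has trace at least $M/(1+M/w)$ in every run. The worst-case error of any estimator is at least the mean posterior variance. Letting $w\to\infty$ proves Eq. (4).

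We turn to Eq. (5), and take $x=A\cos2\pi f_dt$ with $f_d>B$. The two sidebands at $f_d\pm u$ give independent estimates of the image component at frequency $u$, with noise spectra $4S_F(f_d\pm u)/A^2$. Weighting them by their inverse variances gives

$$\sigma^2=\frac4{A^2}\int_0^B\frac{du}{S_F(f_d+u)^{-1}+S_F(f_d-u)^{-1}}. \tag{20}$$

The ends of the scan do not increase this value. Let $\Lambda_j\ge1-\eta$ be the energy fraction of $\varphi_j$ inside the scan. Truncation changes the mean of the estimated coefficients by a known matrix of norm $O(\sqrt\eta)$, which can be corrected for. The truncated $\varphi_j$ are orthogonal and have in-band transforms $\Lambda_j\hat\varphi_j$, so Bessel's inequality gives $\sum_j\Lambda_j|\hat\varphi_j|^2\le\tau$. The error per unit time therefore exceeds Eq. (20) at most by a factor that tends to one as $\eta\to0$.

The network should approximate $\rho=r_\gamma(2|\nu|)$ on $I(B)$ and zero elsewhere. Increase $\gamma$ slightly above its optimum, so that the second inequality of Eq. (6) is strict. Approximate $1/r_\gamma(2|\nu|)$ uniformly on the band by the square of an even polynomial plus a small positive constant. Add $(2\nu/B)^{2n}$ with $n$ large, and normalize. By dominated convergence, this gives a polynomial $D$ that is admissible in Sec. III and satisfies

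$$\int_{I(B)}D\,df=\int_{-B/2}^{B/2}D\,d\nu\le(1+\varepsilon)\Phi .$$

The equality holds because $df/d\nu-1$ is odd in $\nu$.

Place $f_d$ at the lower edge of $I(B)$ and keep only the upper sideband. Then $\sigma^2\le4A^{-2}\int_{I(B)}S_F\,df$. With equality in Eq. (10), this is Eq. (5) with $c=2$ and $K=(\omega_0L)^2\max|Y|^2$.

For $B\le\sqrt3B_c/2$, use instead the network designed for bandwidth $2B$, which has $\int_{I(2B)}D\,df\le(1+\varepsilon)4B^2$. Drive at the center of $I(2B)$ and weight both sidebands equally. Then $\sigma^2\le A^{-2}\int_{I(2B)}S_F\,df$, which is Eq. (5) with $c=1$. This completes the proof.

A carrier held at $f_0$, as by a conventional PLL, cannot reach the limit at large bandwidth. To leading order in $B/f_0$, the function $r(u)=\rho(f_0+u)+\rho(f_0-u)$ obeys Eq. (6) with $B_c/2$ in place of $B_c$. By Eqs. (8) and (20), the amplifier variance for $B\gg B_c$ is then at least $4\sigma_*^2$, whatever the network.

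## V. SFM operation

We first compare the limit with a directly connected amplifier. For $R=0$ that circuit has

$$S_F/\alpha^2=e_n^2(1-\omega C_0X)^2+i_n^2X^2 .$$

Near resonance this is a parabola in frequency plus a positive floor. The parabola gives the second term of Eq. (1), with

$$(\alpha\omega_0n_q)^2=i_n^2+(e_n\omega_0C_0)^2\ge2N\omega_0C_0 .$$

Even for the best ratio $e_n/i_n$, that term equals

$$\sigma_{\rm dir}^2=\frac{32\pi}{3}\frac{mNf_0B^3}{A^2B_c^2},
\qquad\text{so that}\qquad
\frac{\sigma_{\rm dir}^2}{\sigma_*^2}\ge\frac{2\pi}3\,\frac{f_0B}{B_c^2+B^2/4}. \tag{21}$$

The gain is large throughout $\kappa^2f_0\ll B\ll f_0$. For $\kappa^2=10^{-3}$, $f_0=2^{15}$ Hz and $B=1$ kHz, Eq. (7) gives a factor 64 in variance, with the same sensor, amplitude and amplifier noise temperature.

In the following we give two simple ways to obtain part of this gain. The first needs no network. Insert $S_F\propto(f-f_0)^2$ and $f_d=f_0-\delta B$ in Eq. (20). Relative to the resonant drive, the variance is

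$$3\int_0^1\frac{(\delta^2-a^2)^2}{\delta^2+a^2}\,da=1-9\delta^2+12\delta^3\arctan\frac1\delta. \tag{22}$$

At $\delta=\frac12$ this is $\frac32\arctan2-\frac54\approx0.411$. Detuning by half the bandwidth and weighting the sidebands thus lowers the rms detector noise of Eq. (1) by a factor 1.56. With the same weights, the two terms linear in $B$ at most double. This holds for any white deflection noise, including that of optical detectors.

The second uses one coil of inductance $1/\omega_0^2C_0$ across the fork, with quality factor $Q_L$ and temperature $T_L$. A tap, treated as an ideal transformer, changes the noise resistance to $\zeta\sqrt{L/C_0}$. The capacitances of the coil and the amplifier are included in $C_0$.

Put $\xi=2\nu/B_c$, $q_1=1/\kappa Q$ and $q_2=1/\kappa Q_L$. With impedances in units of $\sqrt{L/C_0}$, the series impedance is $q_1+i\xi$ and the parallel admittance is $q_2+i\xi$. Referring each noise source to the series branch gives

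$$
S_F=S_{\rm th}+2\pi mB_c\left[N\zeta\,\big|1+(q_1+i\xi)(q_2+i\xi)\big|^2+\Big(\frac N\zeta+4k_BT_Lq_2\Big)(q_1^2+\xi^2)\right].
$$

We drive at the lower edge of $I(B)$, keep the upper sideband, and drop terms of second order in $q_1$ and $q_2$. With $b=B/B_c$ and $H=1-2b^2/3+b^4/5$, the integral of $\zeta(1-\xi^2)^2+\xi^2/\zeta$ over $0<\xi<b$ is $\zeta bH+b^3/3\zeta$. It is least at $\zeta=b/\sqrt{3H}$, where

$$\sigma^2=2\sigma_{\rm th}^2+\frac{16mNB^2}{A^2}\,\pi\sqrt{\frac H3}+\frac{T_L}{2Q_LT_n}\,\sigma_{\rm dir}^2. \tag{23}$$

By Eq. (8), the middle term is at most $\pi\sqrt{H/3}\,/\max(1,b^2/4)$ times $\sigma_*^2$. This factor is below 2.25 for $b\le2$, and below $4\pi/\sqrt{15}$ for $b\ge2$. One coil therefore brings the rms amplifier noise within a factor 1.81 of $\sigma_*$ at every bandwidth. At $b^2=5/3$ the factor is 1.10. The last term shows that a large gain needs $Q_L\gg T_L/T_n$.

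Table I evaluates these formulas for a standard qPlus sensor [4], with $k=1800$ N/m, $f_0=2^{15}$ Hz, $\alpha=1.4\ \mu$C/m and $Q=2\times10^5$. We take $A=100$ pm and $T=T_L=4.2$ K. The amplifier has $e_n=4.8\ {\rm nV}/\sqrt{\rm Hz}$ and $i_n=1.3\ {\rm fA}/\sqrt{\rm Hz}$, the values of a commercial device quoted in Ref. [6].

The direct readout is credited with the $n_q=9.3\ {\rm fm}/\sqrt{\rm Hz}$ of Ref. [6], which this amplifier and sensor could reach only with $C_0\le2.8$ pF. For the coil circuit we assume $C_0=20$ pF and $Q_L=10^4$. This gives $B_c=242$ Hz and an inductance of 1.2 H.

**Table I.** Calculated rms force gradient noise in mN/m.

| Readout | $B=100$ Hz | 300 Hz | 1 kHz |
|---|---|---|---|
| Direct, resonant drive, Eq. (1) | 8.4 | 43 | 264 |
| Direct, detuned drive, Eq. (22) | 5.4 | 28 | 169 |
| One lossy coil, Eq. (23) | 2.9 | 7.7 | 76 |
| Lower bound for 20 pF, Eqs. (4) and (8) | 2.1 | 6.2 | 43 |

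The coil parameters are assumptions. Superconducting audio-frequency resonators have reached quality factors near $10^6$ [17], but the coil would have to be screened from the magnet.

The model has further limits:

- Filter delay is allowed, as is appropriate for constant-height imaging. We make no claim about the stability of a fast $z$-feedback.
- Single-sideband operation requires constant or known tip–sample dissipation. The centered drive with equal weights separates dissipation from the force gradient.
- Drift and drive-source noise are not included. A detuned drive needs a larger excitation, and hence a quieter source.
- Pumped transducers, such as microwave optomechanical sensors [18], are outside the class considered.

## VI. Conclusion

We have determined, in the small-signal model, the least amplifier noise of a high-$Q$ piezoelectric force gradient sensor over all passive networks, drives and estimators. It equals $4B\sqrt{me_ni_n}/A$ up to $B=\sqrt3\kappa f_0$, and approaches $2B^2\sqrt{me_ni_n}/(A\kappa f_0)$ well above that bandwidth. For $\kappa^2f_0\ll B\ll f_0$ it lies far below the noise of a directly connected amplifier with a PLL. A detuned drive gives part of the gain with the existing sensor and amplifier, and one low-loss coil comes close to the limit. An experimental test remains to be done.
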